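\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sTr}{\widehat{\Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\st}{\mathrm{st}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\begin{document}

\title{All consistent laws of destruction of states\\ in quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The possible laws of destruction of particles by sharp or unsharp detectors are classified, for any number of bosons, fermions or distinguishable particles. Only two properties are required of the positive trace-preserving maps involved: consecutive detectors compose like their one-particle amplitudes, and a state which meets no absorption is transmitted intact. Every such law is shown to be completely positive and to be given by an explicit supertrace formula, controlled by a classical cascade. For at most $N$ identical particles the laws form a product of simplices of dimension $N(N-1)/2$. The diamond distance of a law from the usual particle loss equals the strength of the signal which it can transmit. Hence exactly one law is non-signalling. For one and two particles it reduces to the destruction maps of Caban, Rembieli\'nski, Smoli\'nski and Walczak.
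\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper answers the following question: what can an absorbing detector do to a state of many particles, if the result is to depend only on the way the detector transmits a single particle? The question matters in Einstein--Podolsky--Rosen type experiments, where one particle is absorbed while its partners continue to evolve.

Caban, Rembieli\'nski, Smoli\'nski and Walczak \cite{crsw} described such a \emph{destruction} by maps built from supertraces. They treated projective detectors acting on one or two particles, and proved that their maps take density matrices to density matrices. Complete positivity for one particle was verified in \cite{csw}. The conclusions of \cite{crsw} state that the procedure generalizes uniquely to more particles and extends to positive operator-valued measures, but no proof and no criterion of uniqueness is given.

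One extension is well known, and we claim no novelty for it. It is the localization of states in Fock space \cite{dg,hls,lewin}, known in optics as the pure-loss channel, and its master equation is used for absorbing potentials \cite{sk}. We call it the \emph{standard law}. The results which single it out, or classify maps close to it, start from strong information about the many-particle output. Either all reduced density matrices of the output are prescribed \cite[lemma 5.2]{rougerie}, or Gaussian states are required to remain Gaussian \cite{carlen}. Without such information a one-particle contraction has many second quantizations, as stressed recently by Teretenkov \cite{teretenkov}. Channels restricted by unitary and permutation symmetry alone were classified in \cite{mt}. To our knowledge, the extensions which respect the composition of detectors have not been determined.

We determine all of them. We assume neither complete positivity, nor continuity in the detector, nor that particles are absorbed independently, nor even that no particles are created. The answer is that each absorption may remove a random number of further particles, chosen regardless of their states, and that nothing else can happen. For identical particles the distribution of this number can be prescribed freely in every sector. Thus consistency does not make the generalization of \cite{crsw} unique. The absence of signalling does, and we prove an exact quantitative form of this statement. The results hold for finite- and infinite-dimensional one-particle spaces, apart from two degenerate cases in which the classification is false.

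We start in section~\ref{sec:one} with one particle, which suggests the two requirements. Section~\ref{sec:space} introduces the space of states and defines a law of destruction. In section~\ref{sec:super} we construct laws from supertraces and cascades. Section~\ref{sec:class} contains the main result, proposition~\ref{prop:main}, which says that there are no others. Signalling is studied in section~\ref{sec:signal}, and section~\ref{sec:examples} gives examples with distinguishable and identical particles.

\section{Destruction of one particle}
\label{sec:one}

Let $\cH$ be the Hilbert space of a particle and $|0\rangle$ the vacuum. Suppose that the particle is absorbed when it is found in the range of a projector $\Pi_\Omega$. The destruction with no selection of \cite{crsw} is
\[
D_\Omega(\rho)=\Pi_\Omega^\perp\rho\,\Pi_\Omega^\perp+\Tr(\Pi_\Omega\rho)\proj{0},\qquad \Pi_\Omega^\perp=I-\Pi_\Omega .
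\]
Two such detectors, with a unitary evolution between them, do not act like a projector. It is therefore natural to describe a detector by an arbitrary contraction $A$, its transmission amplitude, and to put
\begin{equation}
\label{eq:one}
D_A(\rho)=A\rho A^\dagger+\Tr[(I-A^\dagger A)\rho]\proj{0},\qquad D_A(\proj{0})=\proj{0}.
\end{equation}
This covers unitary evolutions, projective detectors, and unsharp detectors which fire with the effect $I-A^\dagger A$.

The maps \eqref{eq:one} have two evident properties. First, $D_AD_B=D_{AB}$. Second, if $\|A\psi\|=\|\psi\|$, so that there is no chance of absorption, then $\psi$ simply goes to $A\psi$. These are the only properties which we shall carry over to many particles.

\section{Destruction in many-particle systems---the space of states}
\label{sec:space}

Consider $r$ species of particles. The species $\alpha$ is bosonic or fermionic. It has a separable one-particle space $\cH_\alpha$ and a maximal particle number $N_\alpha\in\{1,2,\dots,\infty\}$, with $N_\alpha\le\dim\cH_\alpha$ for fermions. Identical particles correspond to $r=1$, and $r$ distinguishable particles to $N_1=\dots=N_r=1$.

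A \emph{type} is a multi-index $n=(n_1,\dots,n_r)$ of integers with $0\le n_\alpha\le N_\alpha$. Inequalities between types are understood componentwise. We write $e_\alpha$ for the unit multi-index, $|n|=\sum_\alpha n_\alpha$ and $\binom nm=\prod_\alpha\binom{n_\alpha}{m_\alpha}$. The sector $V_n$ is the tensor product over $\alpha$ of the symmetric or antisymmetric parts of $\cH_\alpha^{\otimes n_\alpha}$. As in \cite{crsw}, states are mixtures of states with definite particle numbers. They are the positive elements of unit trace in
\[
\cW=\bigoplus_n\cT(V_n),
\]
where $\cT(V_n)$ denotes the trace-class operators and the sum is completed in the trace norm. A positive trace-preserving linear map $Q$ on $\cW$ is bounded. Its dual $Q^*$ is a positive unital map on bounded block-diagonal operators.

A \emph{detector} is a tuple $A=(A_1,\dots,A_r)$ of contractions on the spaces $\cH_\alpha$. Tuples are multiplied componentwise, and $A^{\otimes n}=\bigotimes_\alpha A_\alpha^{\otimes n_\alpha}$.

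\begin{df}
\label{df:law}
A law of destruction assigns to every detector $A$ a positive trace-preserving linear map $\Phi_A\colon\cW\to\cW$ in such a way that
\begin{enumerate}
\item[\textup{(L1)}] $\Phi_A\Phi_B=\Phi_{AB}$;
\item[\textup{(L2)}] if $\psi\in V_n$ and $\|A^{\otimes n}\psi\|=\|\psi\|$, then $\Phi_A(\proj{\psi})=A^{\otimes n}\proj{\psi}A^{\dagger\otimes n}$.
\end{enumerate}
\end{df}

By (L2), for a unitary tuple $U$ the map $\Phi_U$ is the conjugation by $\bigoplus_nU^{\otimes n}$. For a tuple $P$ of projectors put $\Pi_P=\bigoplus_nP^{\otimes n}$, and say that $\rho$ \emph{lives in} $P$ if $\Pi_P\rho\,\Pi_P=\rho$. Then
\begin{equation}
\label{eq:local}
\Phi_P(\rho)=\rho\quad\text{and}\quad\Phi_A(\rho)=\Phi_{AP}(\rho)\qquad\text{if $\rho$ lives in $P$.}
\end{equation}
We write $\Phi^\alpha_B$ and $\Pi^\alpha_P$ when the component $\alpha$ of the tuple is $B$ or $P$ and the other components are identities. Every $\Phi_A$ is the product of the commuting maps $\Phi^\alpha_{A_\alpha}$. The projector onto a subspace $S$ is denoted by $P_S$, and $P_u=\proj{u}$ for a unit vector $u$.

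An \emph{elementary vector} of $k\ge1$ bosons is $u^{\otimes k}$ with $\|u\|=1$, and its \emph{carrier} is the line $\mathbb{C}u$. An elementary vector of $k$ fermions is a normalized Slater determinant $u_1\wedge\dots\wedge u_k$, and its carrier is the span of the $u_i$. The carrier of the vacuum is $\{0\}$. An \emph{elementary state} is the projector onto a tensor product of such vectors, one for each species.

A bounded operator on $V_n$ is determined by its expectation values in elementary states. Indeed, for unnormalized vectors these are polynomials in the one-particle vectors and their complex conjugates. By polarization they determine all matrix elements between elementary vectors, which span a dense subspace. By duality, elementary states span a dense subspace of $\cT(V_n)$.

For the classification we shall assume that every carrier is a proper subspace:
\begin{enumerate}
\item[(D)] $\dim\cH_\alpha\ge2$ for all $\alpha$, and $N_\alpha<\dim\cH_\alpha$ for each fermionic species with finite-dimensional $\cH_\alpha$.
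\end{enumerate}
Remark~\ref{rem:sharp} shows that neither part of (D) can be dropped.

\section{Supertraces and cascades}
\label{sec:super}

For $j\le n$ let $\Tr_j\colon\cT(V_n)\to\cT(V_{n-j})$ be the partial trace over $j_\alpha$ tensor factors of each species $\alpha$. By symmetry it does not matter which factors are chosen.

\begin{df}
\label{df:super}
Let $A$ be a detector and $K=I-A^\dagger A$. The supertrace of order $j\le n$ is the map $\sTr_{A,j}\colon\cT(V_n)\to\cT(V_{n-j})$ given by
\begin{equation}
\label{eq:super}
\sTr_{A,j}(\rho)=\binom nj\,A^{\otimes(n-j)}\,\Tr_j\!\big[(I^{\otimes(n-j)}\otimes K^{\otimes j})\rho\big]\,A^{\dagger\otimes(n-j)},
\end{equation}
where $K^{\otimes j}$ acts on the factors which are traced out.
\end{df}

These maps are completely positive, because a factor $(K^{1/2})^{\otimes j}$ can be moved to the right of $\rho$ under the partial trace. The permutation invariance of $\rho$ and the binomial formula give
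\begin{equation}
\label{eq:sum}
\sum_{j\le n}\Tr\big[\sTr_{A,j}(\rho)\big]=\Tr\big[(A^\dagger A+K)^{\otimes n}\rho\big]=\Tr\rho .
\end{equation}
The standard law is $\Phi^\st_A=\sum_j\sTr_{A,j}$; compare \cite[section 3.1]{lewin}. We now allow an absorbed particle to take other particles with it.

\begin{df}
\label{df:cascade}
A cascade $p$ consists of a probability distribution $p^\alpha_n$ on the types $m\le n-e_\alpha$, for every $\alpha$ and every $n$ with $n_\alpha\ge1$. Put
\begin{equation}
\label{eq:L}
L^\alpha_{nm}=n_\alpha\big(p^\alpha_n(m)-\delta_{nm}\big),
\end{equation}
where the rows with $n_\alpha=0$ are zero. The cascade is compatible if the triangular matrices $L^1,\dots,L^r$ commute.
\end{df}

For one species every cascade is compatible.

A cascade acts on finite sets $X$ of labelled classical particles, each belonging to some species. Let $X$ be of type $n$ and let $a$ be a particle of species $\alpha$. The random operation $R_a$ does nothing if $a\notin X$. If $a\in X$, it draws $m$ from $p^\alpha_n$ and replaces $X$ by a uniformly chosen subset of $X\setminus\{a\}$ of type $m$. Similar sampling schemes occur in the theory of epidemics \cite{ml}.

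\begin{lem}
\label{lem:commute}
A cascade is compatible if and only if the Markov kernels $R_a$ commute with one another.
\end{lem}

\begin{proof}
Consider $R_a$ and $R_b$, $a\ne b$, applied to $X$. If one of the two particles is not in $X$, its operation is trivial in both orders. So let $a,b\in X$. In either order the result is a subset of $X\setminus\{a,b\}$, uniformly distributed once its type is given.

If $a$ and $b$ belong to the same species, the transposition of $a$ and $b$ exchanges the two orders and fixes every subset of $X\setminus\{a,b\}$. Hence the two distributions are always equal.

Let $a$ and $b$ belong to species $\alpha\ne\beta$, and apply $R_a$ first. Given the intermediate type $m$, the particle $b$ is still present with probability $m_\beta/n_\beta$. The final type is therefore $l$ with probability
\[
w^{\alpha\beta}_n(l)=p^\alpha_n(l)+\frac1{n_\beta}\sum_mp^\alpha_n(m)L^\beta_{ml}
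=\frac{(L^\alpha L^\beta)_{nl}}{n_\alpha n_\beta}+p^\alpha_n(l)+p^\beta_n(l)-\delta_{nl}.
\]
Thus $w_n^{\alpha\beta}=w_n^{\beta\alpha}$ exactly when row $n$ of $[L^\alpha,L^\beta]$ vanishes. The rows with $n_\alpha n_\beta=0$ vanish in both products.
\end{proof}

Let $p$ be compatible, let $X$ be of type $n$, and let $J\subset X$ be of type $j$. Apply $R_a$ for all $a\in J$, in any order. Denote by $\kappa(n,j,m)$ the probability that the remaining set has type $m\le n-j$. Given $m$, this set is uniformly distributed among the subsets of $X\setminus J$ of that type. In particular, $\kappa(n,0,m)=\delta_{nm}$ and $\kappa(n,e_\alpha,m)=p^\alpha_n(m)$.

\begin{df}
\label{df:Phi}
The destruction with a compatible cascade $p$ acts on $\rho\in\cT(V_n)$ by
\begin{equation}
\label{eq:Phi}
\Phi^p_A(\rho)=\sum_{j\le n}\ \sum_{m\le n-j}\kappa(n,j,m)\,\Tr_{n-j-m}\big[\sTr_{A,j}(\rho)\big].
\end{equation}
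\end{df}

The standard law corresponds to $p^\alpha_n(n-e_\alpha)=1$ for all $\alpha$ and $n$. The normalized term with a fixed $j$ describes destruction with selection, the outcome being the number of absorbed particles.

\begin{prop}
\label{prop:exist}
For every compatible cascade $p$ the maps $\Phi^p_A$ are completely positive and form a law of destruction.
\end{prop}

\begin{proof}
Complete positivity is clear from \eqref{eq:Phi}, and the trace is preserved by \eqref{eq:sum}. Under the hypothesis of (L2) the term $j=0$ carries the whole trace, so the other terms vanish. This proves (L2).

To prove (L1), put $s(n,k)=\kappa(n,n-k,k)$. This is the probability that a given subset $T\subset X$ of type $k$ survives entirely when $R_a$ is applied for all $a\in X\setminus T$. For $j+k\le n$ we claim that
\begin{equation}
\label{eq:key}
\sum_{k\le m\le n-j}\kappa(n,j,m)\binom mk s(m,k)=\binom{n-j}{k}s(n,k).
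\end{equation}
Choose $J\subset X\setminus T$ of type $j$. By lemma~\ref{lem:commute} we may apply the operations with $a\in J$ first. If the set obtained has type $m$, it contains $T$ with probability $\binom mk/\binom{n-j}k$. In that case $T$ survives the remaining operations with probability $s(m,k)$. This gives \eqref{eq:key}.

On elements of $\cW$ with finitely many non-zero components define linear maps $M$ and $G_A$ by
\[
M(\rho)=\sum_{k\le n}\binom nk s(n,k)\Tr_{n-k}\rho,\qquad G_A(\rho)=A^{\otimes n}\rho A^{\dagger\otimes n},\qquad \rho\in\cT(V_n).
\]
For the standard law $M(\rho)$ is the sequence of reduced density matrices, which is the tool used in \cite{lewin}. In general $M$ is triangular with $s(n,n)=1$, so it is injective. By \eqref{eq:key}, the component of $M\Phi^p_A(\rho)$ in the sector $k$ is
\[
s(n,k)\sum_{j\le n-k}\binom{n-j}{k}\Tr_{n-j-k}\big[\sTr_{A,j}(\rho)\big].
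\]
Since $\binom nj\binom{n-j}k=\binom nk\binom{n-k}j$, this equals
\[
\binom nk s(n,k)\,A^{\otimes k}\,\Tr_{n-k}\!\Big[\sum_{j\le n-k}\binom{n-k}{j}\big(I^{\otimes k}\otimes(A^\dagger A)^{\otimes(n-k-j)}\otimes K^{\otimes j}\big)\rho\Big]A^{\dagger\otimes k}.
\]
As in \eqref{eq:sum}, the partial trace here is just $\Tr_{n-k}\rho$. Hence $M\Phi^p_A=G_AM$, and
\[
M\Phi^p_A\Phi^p_B=G_AG_BM=G_{AB}M=M\Phi^p_{AB}.
\]
The injectivity of $M$ gives (L1) on a dense subspace, and so on all of $\cW$.
\end{proof}

\section{Classification of the laws of destruction}
\label{sec:class}

In this section (D) is assumed and $\Phi$ is an arbitrary law. Definition~\ref{df:law} does not say that a projective detector leaves the absorbed modes empty, and our first task is to prove it. We need a standard property of stationary states (see e.g.\ \cite{bn}). We include the proof because only positivity is available here.

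\begin{lem}
\label{lem:fixed}
Let $Q$ be a positive trace-preserving map on $\cW$, and let $\Pi$ be the support projector of a state $\tau$ fixed by $Q$. Then $Q^*(\Pi)\ge\Pi$. Moreover, if a state $\sigma$ fixed by $Q$ satisfies $\sigma\ge\lambda\proj\psi$ for some $\psi\in V_n$ and $\lambda>0$, then
\[
\Tr[\Pi\,Q(\proj\psi)]=\langle\psi|\Pi|\psi\rangle .
\]
\end{lem}

\begin{proof}
The operator $Y=I-Q^*(\Pi)$ satisfies $0\le Y\le I$ and $\Tr(\tau Y)=0$. Hence $Y\Pi=0$ and $Y\le I-\Pi$, which is the first claim. The non-negative operator $Q^*(\Pi)-\Pi$ has zero expectation value in $\sigma$, and therefore also in $\psi$.
\end{proof}

By \eqref{eq:local}, the lemma applies to $Q=\Phi^\alpha_P$ and $\Pi=\Pi^\alpha_{P'}$ whenever $P'\le P$.

We shall also use the following averaging. Choose orthonormal bases of the one-particle spaces. The diagonal unitary tuples form a compact group, and averaging over it replaces a state by its diagonal part in the occupation number basis. If $P$ is diagonal, the averaging commutes with $\Phi_P$. So the diagonal part of a state fixed by $\Phi_P$ is again fixed.

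\begin{lem}
\label{lem:empty}
Let $P$ be a projector on $\cH_\alpha$, of rank at most one if the species $\alpha$ is bosonic. Then every state $\Phi^\alpha_P(\rho)$ is supported in the range of $\Pi^\alpha_P$.
\end{lem}

\begin{proof}
For a unit vector $g\in\cH_\alpha$ put $Q_g=\Phi^\alpha_{I-P_g}$. This map is idempotent by (L1).

\emph{Step 1.} Let $\psi=\phi\otimes\chi$, where $\phi$ is an elementary vector of species $\alpha$ whose carrier $S$ contains $g$, and $\chi$ is a unit vector of the other species with definite particle numbers. We claim that no state fixed by $Q_g$ dominates a positive multiple of $\proj\psi$.

Suppose that one does, and let $\tau=Q_g(\proj\psi)$, which is a fixed state. Lemma~\ref{lem:fixed}, applied to the support projector of $\tau$, shows that $\psi$ lies in the support of $\tau$. The same lemma, applied to $\Pi=\Pi^\alpha_{I-P_g}$, gives $\Tr(\Pi\tau)=0$.

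Let $S'$ be the orthogonal complement of $g$ in $S$. By \eqref{eq:local}, $\tau=\Phi^\alpha_{P_{S'}}(\proj\psi)$. By (D) there is a unit vector $h\perp S$. Let $U$ exchange $g$ and $h$ and fix all vectors orthogonal to both. Then $UP_{S'}=P_{S'}$, so $\Phi^\alpha_U(\tau)=\tau$. The support of $\tau$ thus contains the vector obtained from $\psi$ by replacing $g$ with $h$. This vector lies in the range of $\Pi$, which contradicts $\Tr(\Pi\tau)=0$.

\emph{Step 2: fermions.} The state $\sigma=\Phi^\alpha_P(\rho)$ is fixed by $Q_g$ for every $g$ in the kernel of $P$. Take its diagonal part in a basis containing $g$. By step 1 no basis vector in which $g$ is occupied has positive weight. So all modes in the kernel of $P$ are empty in $\sigma$.

\emph{Step 3: bosons, $P=0$.} The state $\sigma=\Phi^\alpha_0(\rho)$ is fixed by every $\Phi^\alpha_B$. Average it over the diagonal unitaries of the other species; this property is preserved. The symmetric powers of $\cH_\alpha$ are irreducible under its unitary group. By Schur's lemma the averaged state is a sum of non-negative multiples of operators $I_k\otimes\proj\chi$, where $I_k$ is the identity on the $k$th symmetric power. A non-zero term with $k\ge1$ dominates a multiple of the projector onto $g^{\otimes k}\otimes\chi$, contrary to step 1. So $\sigma$ contains no particles of species $\alpha$.

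\emph{Step 4: bosons, $P=P_u$.} Choose bases of the one-particle spaces, with $u$ in the basis of $\cH_\alpha$. Fix $k\ge1$ and an occupation number vector $\chi$ of the other species. For a unit vector $v$ let $\rho_v$ be the projector onto $v^{\otimes k}\otimes\chi$, and put
\[
\gamma(x)=\Tr\big[\Pi^\alpha_0\,\Phi^\alpha_{\sqrt x\,I}(\rho_v)\big],\qquad 0\le x\le1 .
\]
By unitary covariance $\gamma$ does not depend on $v$. For any contraction $B$ we have $BP_v=\|Bv\|\,UP_v$ with some unitary $U$. Hence \eqref{eq:local} gives
\begin{equation}
\label{eq:polar}
\Phi^\alpha_B(\rho_v)=\Phi^\alpha_U\Phi^\alpha_{\|Bv\|I}(\rho_v),\qquad \Tr\big[\Pi^\alpha_0\,\Phi^\alpha_B(\rho_v)\big]=\gamma(\|Bv\|^2).
\end{equation}

Take $B=P_u$ and $v=\sqrt x\,u+\sqrt{1-x}\,w$, where $w\perp u$ is a unit vector. Let $\rho^{(j)}$ be the state with $j$ bosons in $u$, $k-j$ bosons in $w$, and the other species in $\chi$. The map $\Phi^\alpha_{P_u}$ is unchanged if it is preceded by a phase shift of $w$. Averaging over this phase we obtain
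\begin{equation}
\label{eq:bern}
\Phi^\alpha_{P_u}(\rho_v)=\sum_{j=0}^k\binom kjx^j(1-x)^{k-j}\,\Phi^\alpha_{P_u}(\rho^{(j)}).
\end{equation}
So $\gamma(x)=\sum_{i=0}^k\gamma_ix^i$ is a polynomial. It is not constant, since $\gamma(0)=1$ by step 3 and $\gamma(1)=0$.

For $0\le t\le1$ consider the operator
\[
Z_t=(\Phi^\alpha_{tP_u})^*(\Pi^\alpha_0)-(\Phi^\alpha_{tI})^*(\Pi^\alpha_0)
=(\Phi^\alpha_{tI})^*\big[(\Phi^\alpha_{P_u})^*(\Pi^\alpha_0)-\Pi^\alpha_0\big].
\]
It is non-negative by lemma~\ref{lem:fixed}. By \eqref{eq:polar} its expectation value in $\rho_v$ is $\gamma(t^2|\langle u|v\rangle|^2)-\gamma(t^2)$. If $\hat n_u$ is the number of bosons in $u$, the expectation value of $\binom{\hat n_u}{i}$ in $v^{\otimes k}$ is $\binom ki|\langle u|v\rangle|^{2i}$. Since elementary vectors determine operators, on the $k$th symmetric power we have
\begin{equation}
\label{eq:Z}
\langle\chi|Z_t|\chi\rangle=\sum_{i=0}^k\gamma_it^{2i}\left[\binom ki^{-1}\binom{\hat n_u}{i}-I\right].
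\end{equation}

Now let $\sigma$ be the diagonal part of $\Phi^\alpha_{P_u}(\rho)$. It is fixed by $\Phi^\alpha_{P_u}$, so $\Phi^\alpha_{tP_u}(\sigma)=\Phi^\alpha_{tI}(\sigma)$ and $\Tr(\sigma Z_t)=0$. Suppose that $\sigma$ gives positive weight to a basis vector with $k$ bosons of species $\alpha$, of which $j$ are in $u$, and with the other species in $\chi$. Then the right-hand side of \eqref{eq:Z} vanishes at $\hat n_u=j$ for all $t$. Choosing $i\ge1$ with $\gamma_i\ne0$ we get $\binom ji=\binom ki$, and so $j=k$. As $k$ and $\chi$ were arbitrary, all bosons of species $\alpha$ are in $u$.
\end{proof}

In particular, let $P$ be the tuple of projectors onto the carriers of an elementary state. Since the maps $\Phi^\alpha_{P_\alpha}$ commute, every output of $\Phi_P$ lives in $P$. This fact and symmetry fix the form of the output.

\begin{lem}
\label{lem:form}
\textup{(a)} There are stochastic matrices $c^\alpha(x)$, $0\le x\le1$, such that
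\begin{equation}
\label{eq:c}
\Phi^\alpha_{\sqrt x\,I}(\rho)=\sum_{m\le n}c^\alpha_{nm}(x)\Tr_{n-m}\rho,\qquad\rho\in\cT(V_n).
\end{equation}
They satisfy $c^\alpha(1)=I$ and $c^\alpha(xy)=c^\alpha(x)c^\alpha(y)$, and $c^\alpha(x)$ commutes with $c^\beta(y)$.

\textup{(b)} If $\alpha$ is fermionic, there are probability distributions $p^\alpha_n$ with the following property. Let $\varepsilon$ be an elementary state of type $n$, let $g$ be a unit vector in its carrier for species $\alpha$, and let $\varepsilon'$ be the elementary state obtained by removing $g$. Then
\begin{equation}
\label{eq:Q}
Q_g(\varepsilon)=\sum_{m\le n-e_\alpha}p^\alpha_n(m)\Tr_{n-e_\alpha-m}\varepsilon' .
\end{equation}
\end{lem}

\begin{proof}
(a) Let $\varepsilon$ be an elementary state of type $n$, and $P$ the tuple of projectors onto its carriers $S_\beta$. The map $\Phi^\alpha_{\sqrt x\,I}$ commutes with all $\Phi_A$. Hence the state $\omega=\Phi^\alpha_{\sqrt x\,I}(\varepsilon)$ is fixed by $\Phi_P$, so it lives in $P$. It is also invariant under the product of the unitary groups of the $S_\beta$, which acts irreducibly on each non-zero space $P^{\otimes m}V_m$. Therefore
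\[
\omega=\sum_mc^\alpha_{nm}(x)\,\varepsilon_m ,
\]
where $\varepsilon_m$ is the maximally mixed state on $P^{\otimes m}V_m$. All elementary states of type $n$ are related by unitary tuples, so the coefficients do not depend on $\varepsilon$.

Only types $m\le n$ occur. If $\beta$ is fermionic, or if $n_\beta=0$, then $m_\beta\le\dim S_\beta=n_\beta$. Otherwise we use a no-cloning argument. Let $S_\beta$ be spanned by $(f_1+e^{i\theta}f_2)/\sqrt2$, with $f_1,f_2$ orthonormal. By linearity $\omega$ is a trigonometric polynomial in $\theta$ of degree at most $n_\beta$, whereas $\varepsilon_m$ has degree exactly $m_\beta$. So $c^\alpha_{nm}(x)=0$ if $m_\beta>n_\beta$.

For $m\le n$ we have $\varepsilon_m=\Tr_{n-m}\varepsilon$. This proves \eqref{eq:c} for elementary states, and hence for all $\rho$. The relations between the matrices follow from (L1) and (L2).

(b) Let $P'$ be the tuple of projectors onto the carriers of $\varepsilon'$. By \eqref{eq:local}, $Q_g(\varepsilon)=\Phi_{P'}(\varepsilon)$, so this state lives in $P'$. The unitaries of these carriers, extended by the identity, fix $\varepsilon$ and commute with $Q_g$. Thus $Q_g(\varepsilon)$ is a mixture of the maximally mixed states on the spaces $P'^{\otimes m}V_m$. The weights depend only on $n$, because all pairs $(\varepsilon,g)$ of type $n$ are related by unitary tuples. The argument of (a) gives $m\le n-e_\alpha$, and \eqref{eq:Q} follows.
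\end{proof}

Next we show that a law is determined by its response to a weak uniform absorber.

\begin{lem}
\label{lem:gen}
The entries of $c^\alpha(x)$ are polynomials in $x$. The matrix $L^\alpha=-(dc^\alpha/dx)(1)$ has the form \eqref{eq:L}, with probability distributions $p^\alpha_n$ on the types $m\le n-e_\alpha$. It determines all the maps $\Phi^\alpha_B$.
\end{lem}

\begin{proof}
It is enough to consider the action on an elementary state $\varepsilon$ of type $n$. Put $k=n_\alpha$. If $k=0$, then $\Phi^\alpha_B(\varepsilon)=\Phi^\alpha_0(\varepsilon)=\varepsilon$ by \eqref{eq:local}. So let $k\ge1$, and let $S$ be the carrier for species $\alpha$.

\emph{Fermions.} For a unit vector $g\in S$ and $0\le t\le1$ put $B_g(t)=I-(1-t)P_g$. Choose a unit vector $h\perp S$, and a rotation $U$ of the plane spanned by $g,h$ with $Ug=tg+\sqrt{1-t^2}\,h$. Then $B_g(t)P_S=(I-P_h)UP_S$, and therefore $\Phi^\alpha_{B_g(t)}(\varepsilon)=Q_h\Phi^\alpha_U(\varepsilon)$. Let $\varepsilon_h$ be $\varepsilon$ with $g$ replaced by $h$. The map $Q_h$ is insensitive to the phase of $h$, so the cross terms in $\Phi^\alpha_U(\varepsilon)$ drop out and
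\[
\Phi^\alpha_{B_g(t)}(\varepsilon)=t^2\varepsilon+(1-t^2)Q_h(\varepsilon_h).
\]
The value $t=0$ shows that $Q_h(\varepsilon_h)=Q_g(\varepsilon)$.

Let $B$ be any contraction. The singular value decomposition gives an orthonormal basis $u_1,\dots,u_k$ of $S$, numbers $t_i\in[0,1]$ and a unitary $U$ such that $BP_S=U\prod_iB_{u_i}(t_i)P_S$. The maps associated with the operators $B_{u_i}(t)$, among them the $Q_{u_i}$, all commute. We may thus apply the last formula to each factor in turn, and we obtain
\begin{equation}
\label{eq:prod}
\Phi^\alpha_B(\varepsilon)=\Phi^\alpha_U\prod_{i=1}^k\big[t_i^2\,\mathrm{id}+(1-t_i^2)Q_{u_i}\big](\varepsilon).
\end{equation}
Taking $B=\sqrt x\,I$ we see that $c^\alpha_{nm}(x)$ is a polynomial. Minus the derivative of \eqref{eq:prod} at $x=1$ is then $\sum_i(Q_{u_i}-\mathrm{id})(\varepsilon)$. By \eqref{eq:Q} its trace in the sector $m$ is $k(p^\alpha_n(m)-\delta_{nm})$, which is \eqref{eq:L}.

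The right-hand side of \eqref{eq:Q} with $g=u_i$ is a mixture of elementary states whose carriers for species $\alpha$ are spanned by some of $u_1,\dots,u_k$. On such a state each $Q_{u_l}$ acts either by \eqref{eq:Q} or trivially. So \eqref{eq:prod} is determined by the distributions $p^\alpha$, that is, by $L^\alpha$.

\emph{Bosons.} Write $\varepsilon=\varepsilon(v)$, where the unit vector $v$ spans $S$, and keep the other species fixed. By \eqref{eq:polar} and \eqref{eq:c},
\begin{equation}
\label{eq:bos}
\Phi^\alpha_B(\varepsilon(v))=\sum_{m\le n}c^\alpha_{nm}(\|Bv\|^2)\,\Tr_{n-m}\varepsilon\big(Bv/\|Bv\|\big).
\end{equation}
If $Bv=0$, any unit vector may be used in place of $Bv/\|Bv\|$. Taking $B=P_u$ and using \eqref{eq:bern}, we see that $c^\alpha_{nm}(x)$ is a polynomial.

Now fix $m\le n$ with $m_\alpha=k$. Let $f_1,f_2$ be orthonormal, and take
\[
B=I-\tfrac12P_{f_2},\qquad v=\sqrt{1-y}\,f_1+e^{i\theta}\sqrt y\,f_2,\qquad x=\|Bv\|^2=1-\tfrac34y,\qquad 0<y<1.
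\]
In \eqref{eq:bos} select the sector $m$, trace out the other species, and take the matrix element $\langle f_2^{\otimes k}|\cdot|f_1^{\otimes k}\rangle$. The right-hand side gives
\[
c^\alpha_{nm}(x)\,(2x)^{-k}\,[y(1-y)]^{k/2}e^{ik\theta}.
\]
The left-hand side is a fixed linear functional of $\proj{v^{\otimes k}}$. Its Fourier coefficient at $e^{ik\theta}$ is therefore a constant times $[y(1-y)]^{k/2}$. Hence $c^\alpha_{nm}(x)$ is a constant times $x^k$, first on an interval and then everywhere. Since $c^\alpha(1)=I$,
\[
c^\alpha_{nm}(x)=\delta_{nm}x^k\qquad\text{if }m_\alpha=k .
\]
So $L^\alpha_{nn}=-k$, and the other non-zero entries of row $n$ have $m\le n-e_\alpha$. These entries are non-negative, because $c^\alpha_{nm}(x)\ge0=c^\alpha_{nm}(1)$, and the row sums to zero. This is the form \eqref{eq:L}.

Finally, the semigroup property gives $c^\alpha(e^{-t})=\exp(tL^\alpha)$ on each finite block of types $m\le n$. Thus $L^\alpha$ determines the polynomials $c^\alpha_{nm}$, and by \eqref{eq:bos} it determines $\Phi^\alpha_B$.
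\end{proof}

\begin{prop}
\label{prop:main}
Assume \textup{(D)}. The correspondence $p\mapsto\Phi^p$ given by \eqref{eq:Phi} is a bijection between the compatible cascades and the laws of destruction.

In particular, for one species with maximal particle number $N\le\infty$, the laws correspond one-to-one to arbitrary sequences $(p_n)$, where $p_n$ is a probability distribution on $\{0,\dots,n-1\}$ for each integer $1\le n\le N$.
\end{prop}

\begin{proof}
By proposition~\ref{prop:exist}, $\Phi^p$ is a law. Its matrices \eqref{eq:c} are
\[
c^\alpha_{nm}(x)=\sum_{i=0}^{n_\alpha}\binom{n_\alpha}{i}(1-x)^ix^{n_\alpha-i}\,\kappa(n,ie_\alpha,m),
\]
and minus their derivative at $x=1$ is the matrix \eqref{eq:L} of $p$. So different cascades give different laws.

Conversely, let $\Phi$ be a law. Lemma~\ref{lem:gen} associates with it a cascade $p$. This cascade is compatible, because $c^\alpha(x)$ commutes with $c^\beta(y)$. The laws $\Phi$ and $\Phi^p$ have the same matrices $L^\alpha$. By lemma~\ref{lem:gen} they have the same maps $\Phi^\alpha_B$, and so they coincide.
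\end{proof}

Several properties which were not assumed now follow. Every law is completely positive, depends polynomially on $A$ and $A^\dagger$ in each sector, and never creates particles. The component of $\Phi_A(\rho)$ in which no particle is lost is always $A^{\otimes n}\rho A^{\dagger\otimes n}$. For a single particle, \eqref{eq:one} is the only law.

\begin{rem}
\label{rem:sharp}
Both parts of (D) are needed. For bosons with $\dim\cH=1$ a detector is a complex number $z$, and $\Phi_z(\rho)=|z|^4\rho+(1-|z|^4)\Tr(\rho)\proj0$ is a law. It is not of the form \eqref{eq:Phi}, since a single particle survives with probability $|z|^4$. For fermions with $N=\dim\cH<\infty$, use the standard law on the sectors $n<N$ and let every map fix the completely filled state. This is again a law which is not of the form \eqref{eq:Phi}. Proposition~\ref{prop:exist} does not use (D).
\end{rem}

\begin{rem}
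Suppose that a law is defined on all trace-class operators on Fock space, with unitary tuples acting by second quantization. Its maps commute with the global phase shift of each species. They therefore preserve $\cW$ and commute with the removal of coherences between sectors. Proposition~\ref{prop:main} then determines the output statistics of all observables which conserve the particle numbers. We do not classify the action on the coherences themselves.
\end{rem}

\section{Destruction without signalling}
\label{sec:signal}

Let one observer decide whether or not to switch on a projective detector $P$, which absorbs the particles outside the ranges of the $P_\alpha$. A second observer counts the particles of each species inside these ranges. We define the \emph{signalling strength} $\Sigma_n$ of a law as the supremum, over $P$ and over states $\rho$ on $V_n$, of the total variation distance between the distributions of these counts in $\rho$ and in $\Phi_P(\rho)$.

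We compare it with the distance from the standard law,
\[
\Delta_n=\sup_A\ \sup_\rho\ \tfrac12\big\|\big((\Phi_A-\Phi^\st_A)\otimes\mathrm{id}\big)(\rho)\big\|_1 .
\]
Here $\rho$ runs over the states on $V_n$ together with an arbitrary ancilla, so the inner supremum is half the diamond norm on the sector $n$.

\begin{prop}
\label{prop:signal}
Assume \textup{(D)}. For every law and every type $n$,
\begin{equation}
\label{eq:signal}
\Delta_n=\Sigma_n=\max_{j\le n}\big[1-\kappa(n,j,n-j)\big].
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[\textup{(i)}] the law is the standard one;
\item[\textup{(ii)}] $\Sigma_n=0$ for all $n$;
\item[\textup{(iii)}] for some $x\in(0,1)$, the detector $A=\sqrt x\,I$ multiplies the mean total number of particles by $x$ in every sector.
\end{enumerate}
\end{prop}

\begin{proof}
By proposition~\ref{prop:main} the law is given by \eqref{eq:Phi}. Put $\mu_j=1-\kappa(n,j,n-j)$ and $\mu=\max_j\mu_j$. On $\cT(V_n)$ we can write
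\[
\Phi_A-\Phi^\st_A=\sum_j\mu_j(\Lambda_j-\mathrm{id})\sTr_{A,j},
\]
where each $\Lambda_j$ is a convex combination of partial traces. The supertraces are completely positive, so \eqref{eq:sum} gives $\Delta_n\le\mu$.

In a state $\rho$ the second observer obtains the counts $n-j$ with probability $\Tr[\sTr_{P,j}(\rho)]$. In $\Phi^\st_P(\rho)$ this probability is the same. Hence $\Sigma_n\le\Delta_n$.

For any $j\le n$ we can choose $P$ and an occupation number state with exactly $j$ particles outside and $n-j$ particles inside the ranges of the $P_\alpha$. Without the detector the counts are $n-j$ with certainty. With the detector they are $n-j$ with probability $1-\mu_j$. So $\Sigma_n\ge\mu$. This proves \eqref{eq:signal} and the equivalence of (i) and (ii).

For $A=\sqrt x\,I$ the mean total number of particles in the output is
\[
\sum_{j\le n}\binom nj(1-x)^{|j|}x^{|n-j|}\sum_m|m|\,\kappa(n,j,m)\ \le\ \sum_{j\le n}\binom nj(1-x)^{|j|}x^{|n-j|}\,|n-j|=x|n|.
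\]
Equality holds exactly when all $\mu_j$ vanish. Thus (iii) is equivalent to (i).
\end{proof}

\section{Destruction in systems of distinguishable and identical particles}
\label{sec:examples}

We now write out the laws for small systems satisfying (D), and locate the maps of \cite{crsw} among them.

\begin{exa}
Consider two distinguishable particles $a$ and $b$. A cascade is given by the probability $q_a$ that $b$ survives the absorption of $a$, and the probability $q_b$ that $a$ survives the absorption of $b$. It is always compatible, since both orders of absorption end in the vacuum. So the laws form the square $(q_a,q_b)\in[0,1]^2$. On a two-particle state
\[
\Phi_A(\rho)=\sTr_{A,(0,0)}(\rho)+q_a\sTr_{A,(1,0)}(\rho)+q_b\sTr_{A,(0,1)}(\rho)+w\proj0,
\]
where $w$ is fixed by normalization. The signalling strength is $1-\min(q_a,q_b)$. The map of \cite{crsw} is the corner $q_a=q_b=1$, with $A=(\Pi_{\Omega_a}^\perp,\Pi_{\Omega_b}^\perp)$.

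For three particles compatibility is a real restriction. Suppose that the absorption of $a$ always removes $b$ and spares $c$, while the absorption of $b$ always removes $c$. Then $R_a$ followed by $R_b$ leaves $c$, whereas the opposite order leaves nothing. No law behaves in this way.
\end{exa}

\begin{exa}
For two identical particles there is one parameter, $q=p_2(1)\in[0,1]$, and
\[
\Phi_A(\rho)=A^{\otimes2}\rho A^{\dagger\otimes2}+2q\,A\Tr_1[(I\otimes K)\rho]A^\dagger+w\proj0 .
\]
Here $\Sigma_2=1-q$. In \cite{crsw} the surviving particle in a state $|\phi\rangle$ is represented by the vector $(|\phi\rangle\otimes|0\rangle+|0\rangle\otimes|\phi\rangle)/\sqrt2$. With this identification, the sum of four partial supertraces evaluated in lemma~2 of that paper is $2\,\Pi_\Omega^\perp\Tr_1[(I\otimes\Pi_\Omega)\rho]\Pi_\Omega^\perp$. So the map of \cite{crsw} is the end point $q=1$, with $A=\Pi_\Omega^\perp$.

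Now keep $q=1$ and admit a third particle. The distribution $p_3$ is still arbitrary, so there is a whole triangle of laws which agree with \cite{crsw} on all one- and two-particle states. We have $\kappa(3,1,2)=p_3(2)$ and $\kappa(3,2,1)=p_3(2)+\frac12p_3(1)$, and therefore $\Sigma_3=1-p_3(2)$. Only one vertex of the triangle is free of signalling. More generally, for $2\le N<\infty$ the laws which extend the maps of \cite{crsw} form a product of simplices of dimension $N(N-1)/2-1$.
\end{exa}

\section{Conclusions}
\label{sec:concl}

We have found all laws of destruction which respect the composition of detectors and leave unabsorbed states intact, for any number of particles and any finite number of species satisfying (D). Each consists of the standard absorption, described by the supertraces \eqref{eq:super}, followed by a classical cascade which is blind to the states of the remaining particles. For identical particles every cascade is allowed. For several species the only restriction is that the order of absorptions be irrelevant.

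This gives a precise answer to the question of uniqueness raised by \cite{crsw}. The one-particle map is forced by consistency. The two-particle maps are not, and even when they are fixed there remain $n-1$ free parameters in each sector with $n\ge3$ identical particles. All of this freedom is removed by the absence of signalling, which is the natural requirement in Einstein--Podolsky--Rosen type experiments. By \eqref{eq:signal}, a bound on the signalling through particle counts in a given sector is the same bound on the deviation from the standard law, for all sharp or unsharp detectors and all entangled inputs.

The action on coherences between different particle numbers, and the laws for particles obeying parastatistics, remain to be classified.

\end{document}
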